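\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dtv}{d_{\mathrm{TV}}}
\newcommand{\dk}{d_{\mathrm{K}}}
\newcommand{\Ex}{\mathrm{Ex}}
\newcommand{\NonEx}{\mathrm{NonEx}}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title{Exact law and optimal total variation rates in the central limit theorem for supercritical splitting trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
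\maketitle

\begin{abstract}
We study a branching population with Poissonian births and arbitrary lifetimes, both of which may depend on time in any way. For a constant environment with Malthusian parameter $\alpha$, Henry proved that the error in the law of large numbers is asymptotically Laplace distributed. We compute the law of this error exactly, in every environment in which the law of large numbers holds. Its total variation distance to the Laplace law lies between $\delta_t/17$ and $4\delta_t$ at every time $t$, for an explicit $\delta_t$ tending to zero. We also determine, up to absolute constants, the smallest distance that any affine normalization can achieve. In a constant environment, Henry's normalization gives a distance equivalent to an explicit multiple of $e^{-\alpha t/2}$, and the best one gives exactly the order $e^{-\alpha t}$. The proofs combine a linear equation for the generating functionals of the tree with a Wiener--Hopf factorization.
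\end{abstract}

\section{Introduction}
A \emph{splitting tree} \cite{GK,L10} is the genealogy of a population whose members have independent lifetimes and, while alive, produce children one at a time along a Poisson process. When the birth rate $b$ and the lifetime distribution $\PP_V$ are fixed, the number $N_t$ of individuals alive at time $t$ is a binary homogeneous Crump--Mode--Jagers (CMJ) process. In phylogenetics and epidemiology both parameters often change with time. The resulting trees were studied in \cite{LS,CH}.

In the homogeneous supercritical case, Nerman's theorem \cite{N} gives $\psi'(\alpha)e^{-\alpha t}N_t\to\cE$ almost surely. Here $\psi(x)=x-b\,\EE[1-e^{-xV}]$, $\alpha$ is the positive root of $\psi$, and $\cE$ is exponential conditionally on non-extinction. Under the same conditioning, Henry \cite{H} proved that
\begin{equation}\label{eq:henry}
e^{-\alpha t/2}\big(\psi'(\alpha)N_t-e^{\alpha t}\cE\big)\ \overset{(d)}{\longrightarrow}\ \cL\big(0,2-\psi'(\alpha)\big),
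\end{equation}
where $\cL(0,\sigma^2)$ is the centered Laplace law with variance $\sigma^2$.

Results of this type go back to Heyde \cite{He} for Galton--Watson processes. Rates were obtained in \cite{HB} and, in a random environment, in \cite{HL}. After \cite{H}, central limit theorems for general time-homogeneous CMJ processes were proved by Janson \cite{J} in the lattice case, by Iksanov, Kolesko and Meiners \cite{IKM}, whose theorem contains \eqref{eq:henry}, and by Kolesko, Ko\l odziejska and Meiners \cite{KKM} for several types. These theorems are qualitative. Cloez and Zalduendo \cite{CZ} obtained a rate for homogeneous branching Markov processes with a spectral gap $\rho>\alpha/2$. It concerns test functions with three bounded derivatives and is of order $\exp(-\frac{\alpha}{2}\frac{2\rho-\alpha}{2\rho+\alpha}t)$. For geometric sums of independent variables, Laplace approximation is treated in \cite{PR,G,DGS}. In that setting a vanishing third moment is known to improve the rate for smooth test functions, see \cite{DGS}.

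Our aim is to find the true accuracy of the Laplace approximation for splitting trees, in total variation and with no condition on the environment. We show that the approximation is valid whenever the law of large numbers is, and we bound its error from above and from below with numerical constants (Theorem \ref{thm:main}). We then identify the first correction to the density (Theorem \ref{thm:edge}), which gives the exact constant in \eqref{eq:henry}. This correction can be removed by a small change of normalization. In the homogeneous case the error then drops from order $e^{-\alpha t/2}$ to order $e^{-\alpha t}$, and no affine function of $(N_t,\cE)$ does better (Theorem \ref{thm:opt}). We do not treat general birth point processes. For these, oscillating terms larger than $e^{\alpha t/2}$ can occur \cite{IKM}, so that no statement of this generality is possible.

The first step of the proof is to note that the generating functionals of the tree solve, after a change of unknown, a linear equation. For the law of $N_t$ alone this is known \cite{L10,LS,CH}, and in the Markov case it goes back to Kendall \cite{K}. By superposing solutions we obtain the joint law of the process $N$ and its limit. The second step is to factorize the characteristic function of the error. It uses two classical tools, the Wiener--Hopf factorization for steps with an exponential tail and Lundberg's exponential change of measure, see \cite[Chapters XI and XII]{F}.

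Section \ref{sec:prelim} presents the model and the linear equation. The results are stated in Section \ref{sec:results} and their proof is outlined in Section \ref{sec:strategy}. Section \ref{sec:exact} gives the law of the error, and Section \ref{sec:proofs} proves the theorems.

\section{Splitting trees and preliminary results}\label{sec:prelim}
\subsection{Splitting trees in a varying environment}
An \emph{environment} consists of a diffuse locally finite measure $B$ on $\RR_+$, a probability kernel $(Q_s)_{s\ge0}$ with $Q_s$ carried by $(s,\infty]$, and a probability $Q_\emptyset$ on $(0,\infty]$. An individual born at time $s$ has a death date $\zeta$ with law $Q_s$ and is alive on $[s,\zeta)$. During this interval it gives birth at the atoms of a Poisson measure with intensity $B$. Individuals behave independently. The root is born at time $0$ and its death date has law $Q_\emptyset$. In the \emph{homogeneous case}, $B(ds)=b\,ds$, $Q_s$ is the law of $s+V$, and $Q_\emptyset=Q_0$.

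Let $\mathcal A_t$ be the set of individuals alive at time $t$ and $N_t$ its cardinality. Comparison with a Yule process gives $\EE N_t\le e^{B[0,t]}$. We write $\PP_{s,y}$ for the law of the population started at time $s$ from one individual with death date $y>s$, so that $\PP=\int Q_\emptyset(dy)\PP_{0,y}$. Let $\mathcal F_t$ be generated by the birth and death dates of the individuals born up to time $t$. Since births are Poissonian, the following branching property holds: given $\mathcal F_t$, the subtrees produced after time $t$ by the individuals $i\in\mathcal A_t$ are independent, with laws $\PP_{t,\zeta_i}$.

Let $\Ex$ be the event that $N_t=0$ eventually, and $\NonEx$ its complement. We always assume that $p_\emptyset:=\PP(\NonEx)>0$, and we set $\PP_\infty=\PP(\,\cdot\mid\NonEx)$. Define
\[
p(s)=\int Q_s(dy)\,\PP_{s,y}(\NonEx),\qquad m(t)=\exp\int_0^tp(s)\,B(ds),
\]
and let $\mu=1/m$ on $\RR_+$ and $\mu(\infty)=0$. The children of an individual whose subtrees survive form a Poisson measure with intensity $p\,dB$ on its life interval. Hence
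\begin{equation}\label{eq:ext}
\PP_{s,y}(\Ex)=\mu(y)/\mu(s).
\end{equation}

\subsection{A linear equation}
We call a bounded measurable function $w:[0,\infty]\to\mathbb C$ \emph{$t$-harmonic} if
\begin{equation}\label{eq:harm}
w(s)=w(t)+\int_s^t\big(w(x)-Q_xw\big)B(dx),\qquad 0\le s\le t,
\end{equation}
where $Q_xw=\int w\,dQ_x$. These functions form a vector space, and they are $t'$-harmonic for every $t'\le t$.

\begin{lem}\label{lem:lin}
Every measurable $\phi:(t,\infty]\to\mathbb C$ with $|\phi|\le1$ has a unique $t$-harmonic extension $w$ such that $w(t)=1$. This extension has no zero in $[0,t]$, and
\[
\EE_{s,y}\prod_{i\in\mathcal A_t}\phi(\zeta_i)=\frac{w(y)}{w(s)},\qquad s\le t,\ y>s.
\]
\end{lem}
\begin{proof}
Denote the left-hand side by $F(s,y)$ and let $v(s)=\int F(s,y)Q_s(dy)$. Put $w(s)=\exp\int_s^t(1-v)\,dB$ for $s\le t$, and $w=\phi$ on $(t,\infty]$. The exponential formula, applied to the children of the initial individual, gives
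\[
F(s,y)=\big(\one_{y\le t}+\phi(y)\one_{y>t}\big)\exp\Big(-\int_s^{y\wedge t}(1-v)\,dB\Big)=\frac{w(y)}{w(s)}.
\]
Thus $v(s)w(s)=Q_sw$. As $B$ is diffuse, $w(s)=1+\int_s^t(1-v)w\,dB$, which is \eqref{eq:harm}. If $w'$ is another extension, then $\Delta(s)=\sup_{x\ge s}|w(x)-w'(x)|$ satisfies $\Delta(s)\le2\int_s^t\Delta\,dB$, and Gronwall's lemma gives $\Delta=0$.
\end{proof}

We use three $t$-harmonic functions. The first is the constant $1$. The second is $\mu$, since \eqref{eq:ext} gives $p(s)\mu(s)=\mu(s)-Q_s\mu$. The third is the extension of $\phi=0$. We denote it by $W(\cdot,t)$ and set $W(t)=W(0,t)$. The extension of a constant $z$ is $z+(1-z)W(\cdot,t)$, so that
\begin{equation}\label{eq:geo}
\EE_{s,y}z^{N_t}=\frac{W(y,t)}{W(s,t)}+\Big(1-\frac{W(y,t)}{W(s,t)}\Big)\frac{z}{z+(1-z)W(s,t)}.
\end{equation}
We recover the known fact that, under $\PP_{s,y}$ and given $N_t>0$, the variable $N_t$ is geometric on $\{1,2,\dots\}$ with mean $W(s,t)$. In particular $W(t)=\EE[N_t\mid N_t>0]$.

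Let $N_t^\infty$ be the number of individuals of $\mathcal A_t$ whose subtrees survive. By \eqref{eq:ext}, its generating function corresponds to $w=z+(1-z)m(t)\mu$. Therefore
\begin{equation}\label{eq:backbone}
\EE z^{N_t^\infty}=1-p_\emptyset+p_\emptyset\,\frac{z}{z+(1-z)m(t)},
\end{equation}
and $m(t)=\EE_\infty N_t^\infty$. For $y,t>0$ we now define
\[
g(y,t)=\mu(y)-\frac{W(y,t)}{W(t)},\qquad q_t=\frac{m(t)}{W(t)},\qquad
\kappa_t=\big(m(t)-1\big)\Big(\frac{\PP(N_t>0)}{p_\emptyset}-1\Big).
\]
The next lemma takes the place of the spectral assumptions made in the general theory.

\begin{lem}\label{lem:gap}
In every environment, $0\le g(y,t)\le\mu(t)$, $0<q_t\le1$ and $0\le\kappa_t\le1$.
\end{lem}
\begin{proof}
By \eqref{eq:ext} and \eqref{eq:geo}, $g(y,t)=\PP_{0,y}(N_t>0,\Ex)\ge0$. For $y=t$ this reads $q_t\le1$. Lemma \ref{lem:lin} with $\phi=zm(t)\mu$ gives
\[
\EE_{0,y}[z^{N_t};\Ex]=\frac{zm(t)\mu(y)+(1-z)W(y,t)}{zm(t)+(1-z)W(t)}.
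\]
The coefficient of $z$ is $m(t)g(y,t)/W(t)$. It is at most $\PP_{0,y}(N_t=1)=\PP_{0,y}(N_t>0)/W(t)$. Hence $m(t)g(y,t)\le\PP_{0,y}(N_t>0)\le1$. Integration against $Q_\emptyset$ gives $m(t)(\PP(N_t>0)-p_\emptyset)\le\PP(N_t>0)$, that is $\kappa_t\le1$. The bound $\kappa_t\ge0$ is clear.
\end{proof}

\subsection{The joint law of the population and its limit}
We call the environment \emph{supercritical} if $m(t)\to\infty$, and we assume this in the present subsection. For $\Re\xi\ge0$, Lemma \ref{lem:lin} gives
\begin{equation}\label{eq:prod}
\EE_{s,y}\prod_{i\in\mathcal A_t}\frac{1+\xi\mu(\zeta_i)}{1+\xi\mu(t)}=\frac{1+\xi\mu(y)}{1+\xi\mu(s)}.
\end{equation}
Differentiating at $\xi=0$ and using the branching property, we see that $M_t=\sum_{i\in\mathcal A_t}(\mu(t)-\mu(\zeta_i))$ is a non-negative martingale. It is a version of Nerman's martingale \cite{N}. Let $\cE$ be its limit. For any $t$, $\cE$ is the sum of the limits attached to the subtrees of the individuals of $\mathcal A_t$.

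The terms of $M_t$ lie in $[0,\mu(t)]$, and $\mu(t)\to0$. So the product in \eqref{eq:prod}, which is bounded by $1$ in modulus, tends to $e^{-\xi\cE}$. Thus
\begin{equation}\label{eq:lapE}
\EE_{s,y}e^{-\xi\cE}=\frac{1+\xi\mu(y)}{1+\xi\mu(s)},\qquad \EE e^{-\xi\cE}=1-p_\emptyset+\frac{p_\emptyset}{1+\xi}.
\end{equation}
Since $\cE=0$ on $\Ex$, it follows that $\{\cE=0\}=\Ex$ a.s., and that $\cE$ is exponential with mean one under $\PP_\infty$.

\begin{lem}[Joint transform]\label{lem:joint}
Let $0<t_1<\dots<t_k$, $0<|z_j|\le1$ and $\Re\xi\ge0$. Define numbers $w_k,\dots,w_1$ and a function $w$ by
\[
w_j=1+\xi\mu(t_j)+\sum_{l>j}(z_l^{-1}-1)w_lW(t_j,t_l),\qquad
w=1+\xi\mu+\sum_{l=1}^k(z_l^{-1}-1)w_lW(\cdot,t_l).
\]
Then $w(0)\ne0$ and $\EE_{0,y}\big[e^{-\xi\cE}\prod_jz_j^{N_{t_j}}\big]=w(y)/w(0)$.
\end{lem}
\begin{proof}
Let $w^{(j)}$ be defined as $w$, with the sum restricted to $l\ge j$. Then $w_j=w^{(j+1)}(t_j)$. We show by downward induction that, for $s\le t_j$, we have $w^{(j)}(s)\neq0$ and
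\[
\EE_{s,y}\Big[e^{-\xi\cE}\prod_{l\ge j}z_l^{N_{t_l}}\Big]=\frac{w^{(j)}(y)}{w^{(j)}(s)}.
\]
For $j=k+1$ and any $s$, this is \eqref{eq:lapE}. Assume it for $j+1$ and condition on $\mathcal F_{t_j}$. The left-hand side becomes that of Lemma \ref{lem:lin}, with $t=t_j$ and $\phi=z_jw^{(j+1)}/w_j$. The extension of $\phi$ is $z_jw^{(j+1)}/w_j+(1-z_j)W(\cdot,t_j)=z_jw^{(j)}/w_j$, which gives the claim.
\end{proof}

\section{Statement of the theorems}\label{sec:results}
We write $\ell_\omega(z)=\frac\omega2e^{-\omega|z|}$ for the density of $\cL(0,2/\omega^2)$. The distances $\dtv$ and $\dk$ are the largest differences of probabilities over Borel sets and over half-lines, respectively. The laws of $N_t$ and $\cE$ are taken under $\PP_\infty$. The constants $C$ and $m_0$ are absolute: they depend neither on the environment nor on time. So are the constants implied by $\cO(\cdot)$, except in the proof of Corollary \ref{cor:hom}.

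We begin with the law of large numbers. It shows that supercriticality, our only assumption, cannot be weakened.

\begin{thm}\label{thm:lln}
The environment is supercritical if and only if there are constants $c_t\to\infty$ such that $N_t/c_t$ converges in $\PP_\infty$-probability to a variable with values in $(0,\infty)$. In that case $N_t/W(t)\to\cE$ in $\PP_\infty$-probability.
\end{thm}

In the remaining statements the environment is supercritical. We set
\[
Z_t=\sqrt{m(t)}\Big(\frac{N_t}{W(t)}-\cE\Big),\qquad \delta_t=\frac{q_t+\kappa_t}{\sqrt{m(t)}},\qquad
\omega_t=\sqrt{\frac2{2-q_t}},\qquad \beta_t=\frac{q_t(3-q_t)}{3(2-q_t)}.
\]
By Lemma \ref{lem:gap}, $\delta_t\le2/\sqrt{m(t)}\to0$ and $q_t/2\le\beta_t\le2q_t/3$.

\begin{thm}\label{thm:main}
For every $t>0$,
\[
\frac{\delta_t}{17}\le\PP_\infty(Z_t>0)-\frac12\le\dk\big(Z_t,\cL(0,2-q_t)\big)\le\dtv\big(Z_t,\cL(0,2-q_t)\big)\le4\delta_t.
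\]
If $\delta_t\le1/4$, then $Z_t$ has a density $f_t$ such that
\begin{equation}\label{eq:local}
\Big|\log\frac{f_t(z)}{\ell_{\omega_t}(z)}\Big|\le C\delta_t(1+|z|)\qquad\text{for all }z\in\RR.
\end{equation}
\end{thm}

Consequently, along any sequence of environments and times, for instance a nearly critical one, the Laplace approximation is valid if and only if $\delta_t\to0$.

The next two results concern the variables
\[
Z_t^\eta=Z_t+\frac{\eta}{\sqrt{m(t)}}\,\frac{N_t}{W(t)}.
\]
We omit $t$ from $m,q,\kappa,\omega,\beta$ when no confusion can arise.

\begin{thm}\label{thm:edge}
If $m(t)\ge m_0$ and $|\eta|\le1$, the density $f_t^\eta$ of $Z_t^\eta$ satisfies
\[
\int_\RR\Big|f_t^\eta(z)-\ell_\omega(z)\Big[1+\frac{\omega}{\sqrt m}\Big((\kappa+\beta)\sgn z-\frac{\beta-\eta}2\,\omega z\Big)\Big]\Big|\,dz\le C\,\frac{q+\kappa+|\eta|}{m}.
\]
\end{thm}

\begin{thm}\label{thm:opt}
If $m(t)\ge m_0$, then
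\begin{align*}
\frac{q+\kappa}{Cm}&\le\inf_{c_1,c_2,c_3\in\RR}\dtv\big(c_1N_t+c_2\cE+c_3,\ \cL(0,1)\big)\\
&\le\dtv\Big(Z_t^\beta-\frac{\kappa+\beta}{\sqrt m},\ \cL(0,2-q)\Big)\le C\,\frac{q+\kappa}{m}.
\end{align*}
\end{thm}

In the setting of \cite{H} we have $m(t)=e^{\alpha t}$, and these theorems give the following.

\begin{cor}\label{cor:hom}
Consider the homogeneous case with $1<b\EE V\le\infty$. Let $Z_t^*$ be the left-hand side of \eqref{eq:henry}, let $\bar q=\psi'(\alpha)$, and put
\[
\mathcal C=\frac{\bar q}{\sqrt{8(2-\bar q)}}\Big(\frac{3-\bar q}{3(2-\bar q)}+\frac1{b\EE V-1}\Big).
\]
Then, as $t\to\infty$,
\[
\dk\big(Z_t^*,\cL(0,2-\bar q)\big)\sim\mathcal C\,e^{-\alpha t/2},\qquad
\dtv\big(Z_t^*,\cL(0,2-\bar q)\big)\sim(1+2e^{-2})\,\mathcal C\,e^{-\alpha t/2}.
\]
The infimum in Theorem \ref{thm:opt} is of exact order $e^{-\alpha t}$.
\end{cor}

Our last result deals with several times. Define a symmetric kernel by
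\[
R(s,t)=\sqrt{m(s)m(t)}\,\big(\mu(t)+g(s,t)\big),\qquad 0<s\le t,
\]
so that $R(t,t)=2-q_t$.

\begin{thm}\label{thm:multi}
The kernel $R$ is positive semidefinite. For all $k\geq1$, $0<t_1<\dots<t_k$ and $\theta_0,\dots,\theta_k\in\RR$, with $\Theta=\sum_{j=0}^k|\theta_j|$,
\[
\Big|\EE_\infty e^{i\theta_0\cE+i\sum_{j\ge1}\theta_jZ_{t_j}}-\Big(1-i\theta_0+\frac12\sum_{j,l\ge1}\theta_j\theta_lR(t_j,t_l)\Big)^{-1}\Big|\le\frac{C(1+\Theta)^3}{\sqrt{m(t_1)}}.
\]
\end{thm}

The approximating law is that of $(\cE,\sqrt{\cE}\,\mathcal G)$, where $\mathcal G$ is an independent centered Gaussian vector with covariance $R$.

\begin{rem}
In this generality there is no control of the paths: the convergence in Theorem \ref{thm:lln} need not be almost sure. Take for $B$ the Lebesgue measure, an immortal root, and integers $n_j\geq0$, $j\ge1$, with $n_{j+1}-n_j>\exp(e^{2j})$. Let an individual born in $[n,n+1)$ be immortal if $n$ is one of the $n_j$, and let it die at time $n+1$ otherwise. For $n_j<n<n_{j+1}$ we have $N_n=Y_j$, where $Y$ is a Yule process with rate one. Also $m(n)=W(n)=e^j$ and $W(n+\frac12)=e^{j+1/2}$. Given $Y$, the events $\{N_{n+1/2}=N_n\}$ are independent with probabilities $e^{-Y_j/2}$. As $Y_j\le e^{2j}$ eventually, infinitely many of them occur. Along the corresponding times $t=n+\frac12$, the ratio $N_t/W(t)$ tends to $e^{-1/2}\cE$.
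\end{rem}

\section{Strategy of proof}\label{sec:strategy}
In \cite{H} the tree is cut at an intermediate time, and the errors made in the subtrees are controlled through their moments. Here we cut it at time $t$ itself. By \eqref{eq:lapE}, the contribution of an individual of $\mathcal A_t$ to $m(t)\cE$ is either zero or a standard exponential variable. Its death date only affects the probability of the two cases. For $r>0$, the variable $rN_t-m(t)\cE$ is therefore a sum of steps which are at most $r$ and have an exponential lower tail.

For such steps the Wiener--Hopf factorization is explicit. Up to a term whose mean is of order $\kappa_t$, it writes the error as a geometric sum of \emph{bounded positive} variables, minus an independent exponential variable. The left tail is then exactly exponential, which gives the lower bound in Theorem \ref{thm:main}. On the right, the density solves a renewal equation with a compactly supported kernel. A maximum principle for this equation gives the upper bounds, uniformly in the parameters.

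The two tails decay at slightly different rates, and the choice $\eta=\beta_t$ equalizes them to first order. What remains is a perturbation of the density near its mode, due in part to the fact that $N_t$ is an integer. It can be seen at high frequencies, whatever the normalization. This yields the lower bound in Theorem \ref{thm:opt}.

\section{The exact law of the error using a Wiener--Hopf factorization}\label{sec:exact}
We fix a supercritical environment and $t>0$, and write $W=W(t)$. For $r\in\RR$, let
\[
X=rN_t-m\cE,\qquad \eta=rW-m,
\]
so that $X=\sqrt m\,Z_t^\eta$. Let $K$ be a random variable which equals $0$ with probability $1-\kappa$, and otherwise is geometric on $\{1,2,\dots\}$ with mean $1/q$. We set
\begin{equation}\label{eq:D}
\chi(u)=\EE e^{urK}=1-\kappa+\frac{\kappa q}{q+e^{-ru}-1},\qquad D(u)=1+mu+W(1+u)(e^{-ru}-1).
\end{equation}

\begin{lem}\label{lem:cf}
For $r\in\RR$ and $u\in i\RR$, we have $\EE_\infty e^{uX}=\chi(u)/D(u)$.
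\end{lem}
\begin{proof}
Let $|z|=1$, $v=W(z^{-1}-1)$, $P=\PP(N_t>0)$ and $\Re u\ge0$. Note that $m+v\ne0$. Lemma \ref{lem:joint} with $k=1$ and $\xi=mu$, integrated against $Q_\emptyset$, gives
\[
\EE\big[z^{N_t}e^{-um\cE}\big]=1-\frac{p_\emptyset mu+Pv(1+u)}{1+mu+v(1+u)}.
\]
Letting $u\to+\infty$ we get $\EE[z^{N_t};\Ex]=1-(p_\emptyset m+Pv)/(m+v)$. The difference of the two expressions is
\[
\frac{p_\emptyset m(1+v)-(m-1)Pv}{(m+v)\big(1+mu+v(1+u)\big)}.
\]
Since $(m-1)P=p_\emptyset(m-1+\kappa)$, the numerator equals $p_\emptyset(m+v-\kappa v)$. It remains to divide by $p_\emptyset$ and to take $u\in i\RR$ and $z=e^{ru}$.
\end{proof}

In the rest of this section, $r>0$. As $D(0)=1$ and $D(-1)=1-m\le0$, there is $a_-\in(0,1]$ with $D(-a_-)=0$. Define a measure on $(0,r]$ by
\[
H(dy)=(1-q)\,\mathrm{Dirac}_r(dy)+(1-a_-)e^{a_-y}\one_{(0,r)}(y)\,dy,\qquad \widehat H(u)=\int e^{uy}H(dy).
\]

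\begin{prop}[Law of the error]\label{prop:law}
We have $\widehat H(0)=1-1/(Wa_-)<1$. Let $\Sigma$ have law $(1-\widehat H(0))\sum_{n\ge0}H^{\star n}$, let $\be$ be standard exponential, and let $\Sigma,\be,K$ be independent. Then, under $\PP_\infty$,
\[
X\overset{(d)}{=}X_0+rK,\qquad\text{where }X_0=r+\Sigma-\be/a_-.
\]
Moreover $\EE X_0=\eta$.
\end{prop}
\begin{proof}
The equation $D(-a_-)=0$ reads $(W-m)a_-+W(1-a_-)e^{ra_-}=W-1$. Therefore
\begin{align}
W(u+a_-)\big(1-\widehat H(u)\big)&=(u+a_-)\big(W-(W-m)e^{ru}\big)-W(1-a_-)\big(e^{r(u+a_-)}-1\big)\notag\\
&=W(1+u)-e^{ru}\big(W-1+(W-m)u\big)=e^{ru}D(u).\label{eq:WH}
\end{align}
Taking $u=0$ gives the value of $\widehat H(0)$. Then
\[
\frac1{D(u)}=e^{ru}\cdot\frac{1-\widehat H(0)}{1-\widehat H(u)}\cdot\frac{a_-}{a_-+u}=\EE e^{uX_0},\qquad u\in i\RR.
\]
We conclude with Lemma \ref{lem:cf} and $-D'(0)=\eta$.
\end{proof}

The density of $X_0$ is
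\[
f_0(x)=\frac1W\sum_{n\ge0}\int e^{a_-(x-r-y)}\one_{x\le r+y}\,H^{\star n}(dy).
\]
Differentiating \eqref{eq:WH} at $-a_-$ gives $W(1-\widehat H(-a_-))=e^{-ra_-}D'(-a_-)$. Hence, with $A=1/D'(-a_-)$,
\begin{equation}\label{eq:f0}
f_0(x)=Ae^{a_-x}\quad(x\le r),\qquad f_0(x)=\int f_0(x-y)H(dy)\quad(x>r).
\end{equation}
If $W>1$, then $q<1$ or $a_-<1$, so $H\ne0$ and there is a unique $a_+>0$ with $\widehat H(a_+)=1$. By \eqref{eq:WH}, $-a_-$ and $a_+$ are then the only real zeros of $D$. In this case we define $\Lambda$ and $G$ by
\[
\Lambda(x)=\min\big(e^{a_-x},e^{-a_+x}\big),\qquad f_0=A\,\Lambda\,G.
\]

\begin{lem}\label{lem:max}
Assume that $W>1$, and let $J=e^{(a_-+a_+)r}$.
\begin{enumerate}
\item[(i)] $e^{-a_+(x+r)}\le\PP(\Sigma>x)\le e^{-a_+x}$ for $x\ge-r$.
\item[(ii)] $1\le G\le J$ on $\RR$.
\item[(iii)] If $a_-\le1/2$ and $q/2\le r\le2$, there is $G_\infty\in[1,J]$ such that $|G(x)-G_\infty|\le2(J-1)e^{-x/32}$ for $x>0$.
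\end{enumerate}
\end{lem}
\begin{proof}
Let $(S_n)$ be a random walk whose steps have the law $e^{a_+y}H(dy)$, which is carried by $(0,r]$.

(i) The function $U(x)=e^{a_+x}\PP(\Sigma>x)$ satisfies $U(x)=\EE U(x-S_1)$ for $x\ge0$. Stopping $x-S_n$ when it becomes negative, we see that $U(x)$ is an average of values of $U$ on $[-r,0)$. These values lie in $[e^{-a_+r},1]$.

(ii) By \eqref{eq:f0}, $G=1$ on $(-\infty,0]$, $G(x)=e^{(a_-+a_+)x}$ on $(0,r]$, and $G(x)=\EE G(x-S_1)$ for $x>r$. As $G$ is locally bounded, the same argument applies.

(iii) Let $I_n=(nr,(n+1)r]$, $n\ge0$. For $x\in I_{n+1}$, $G(x)$ is the mean of $G$ at the point where the walk $x-S$ enters $I_n$. The step law dominates $(1-q)\mathrm{Dirac}_r+\frac12\one_{(0,r)}(y)dy$. We bound from below the density of the entrance point at a point $y$ of the upper half of $I_n$.

If $y>x-r$, one step contributes at least $1/2$. If $y<x-r$, a step to $y+r$ followed by a step of length $r$ contributes at least $(1-q)/2$. Two absolutely continuous steps through a point of $((n+1)r,y+r)$ contribute at least $(y-nr)/4\ge q/16$. So the density is at least $1/16$ in all cases.

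The entrance laws from the points of $I_{n+1}$ thus share a component of mass $r/32$. The intervals $[\inf_{I_n}G,\sup_{I_n}G]$ are therefore nested, with lengths at most $(J-1)(1-r/32)^n$. We take for $G_\infty$ their common point.
\end{proof}

\section{Proofs of the theorems}\label{sec:proofs}
We keep the notation of Section \ref{sec:exact} and put $\lambda=\omega/\sqrt m$. Then $\lambda^{-2}=m(1-q/2)$ and $m^{-1/2}\le\lambda\le\sqrt2\,m^{-1/2}$. Comparing $Z_t^\eta$ with $\ell_\omega$ amounts to comparing $X$ with $\ell_\lambda$.

\subsection{Proof of Theorem \ref{thm:main}}
Here $r=q$ and $\eta=0$. We write $a=a_-$ and $\delta=\delta_t$.

\medskip\noindent{\bf Step 1: the left root.}
We have $D(-x)=1-m\Psi(x)$, where
\[
\Psi(x)=x-(1-x)\frac{e^{qx}-1}q=\sum_{n\ge2}\nu_nx^n,\qquad \nu_n=\frac{q^{n-2}}{(n-1)!}\Big(1-\frac qn\Big)>0.
\]
Note that $\nu_2=1-q/2$, $\nu_3\ge q/3$, $\Psi(1)=1$ and $\Psi'(1)=1+(e^q-1)/q\le e$. Since $a\le1$,
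\[
\nu_2a^2\le\Psi(a)\le\nu_2a^2+(1-\nu_2)a^3\le a^2.
\]
As $\Psi(a)=1/m=\nu_2\lambda^2$, we obtain
\begin{equation}\label{eq:a}
m^{-1/2}\le a\le\lambda\le a\sqrt{1+aq}.
\end{equation}

\noindent{\bf Step 2: the lower bound.}
By \eqref{eq:f0}, $\PP_\infty(X\le0)=P_0\,\chi(-a)$, where $P_0=A/a=\Psi(a)/(a\Psi'(a))$. From $a\Psi'(a)\le ea^2$ we get $P_0\ge1/(2e)$ and
\[
\frac12-P_0=\frac{\sum_n(n-2)\nu_na^n}{2a\Psi'(a)}\ge\frac{qa}{6e}.
\]
Furthermore,
\[
1-\chi(-a)=\kappa\,\frac{e^{qa}-1}{q+e^{qa}-1}\ge\frac{\kappa a}{1+a}\ge\frac{\kappa a}2.
\]
Hence
\[
\PP_\infty(X>0)-\frac12=\Big(\frac12-P_0\Big)+P_0\big(1-\chi(-a)\big)\ge\frac{(q+\kappa)a}{6e}\ge\frac\delta{17}.
\]
The next two inequalities of the theorem are immediate.

\medskip\noindent{\bf Step 3: the upper bound.}
We may assume that $\delta\le1/4$, which forces $W>1$. By Lemma \ref{lem:max}(i), the quantile coupling provides a standard exponential variable $\be'$, with $(\Sigma,\be')$ independent of $(\be,K)$, such that $0\le q+\Sigma-\be'/a_+\le q$. Since $\EE X_0=0$, we have $\EE[q+\Sigma]=1/a$. Therefore
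\begin{equation}\label{eq:aplus}
0\le\frac1a-\frac1{a_+}\le q,\qquad \EE\big|q+\Sigma+qK-\be'/a\big|\le2q+\kappa.
\end{equation}
A shift of $\be/a$ by $y$ changes its law by at most $a|y|$ in total variation, and $\be'/a-\be/a$ has density $\ell_a$. Conditioning on $(\Sigma,\be',K)$, we get $\dtv(X,\ell_a)\le a(2q+\kappa)$. Next, $\ell_a\ge(a/\lambda)\ell_\lambda$, so $\dtv(\ell_a,\ell_\lambda)\le1-a/\lambda\le aq/2$ by \eqref{eq:a}. The sum of the two bounds is at most $\frac52\sqrt2\,\delta\le4\delta$.

\medskip\noindent{\bf Step 4: the density.}
As $aq\le\sqrt2\,\delta<1/2$, \eqref{eq:aplus} gives $a\le a_+\le a(1+2aq)$. With \eqref{eq:a}, this yields $\log(a_\pm/\lambda)=\cO(\delta)$. By Lemma \ref{lem:max}(ii), $\log G=\cO(\delta)$. Since $\int f_0=1$, we also have $\log(2A/\lambda)=\cO(\delta)$. The density of $X$ is thus
\[
\EE f_0(x-qK)=\ell_\lambda(x)\,e^{\cO(\delta(1+\lambda|x|))}\,\frac{\EE\Lambda(x-qK)}{\Lambda(x)}.
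\]
The last ratio is at least $\EE e^{-aqK}\ge e^{-a\kappa}$. It is at most $1$ for $x\le0$. For $x>0$ it is at most
\[
\EE e^{a_+\min(qK,x)}=1+\kappa a_+\int_0^xe^{a_+y}(1-q)^{\lfloor y/q\rfloor}dy.
\]
The equation $\widehat H(a_+)=1$ implies $(1-q)e^{a_+q}\le1-(1-a)q$. So the integral is at most $e^{a_+q}\min(x,(1-a)^{-1})\le e\,(2+2ax)$. The logarithm of the ratio is therefore $\cO(\delta(1+\lambda|x|))$, and \eqref{eq:local} follows by scaling. \qed

\subsection{Proof of Theorem \ref{thm:edge}}
Here $r=q(1+\eta/m)$. Put $\varepsilon=q+\kappa+|\eta|$ and $c=(\beta-\eta)/2=\cO(\varepsilon)$. We take $m_0$ large enough for the estimates below. In particular $q/2\le r\le2q$.

\medskip\noindent{\bf Step 1: the two roots.}
For $|u|\le1$ and $0<r\le2$, Taylor's formula in \eqref{eq:D} gives
\begin{equation}\label{eq:taylor}
D(u)=1-\eta u-(m+\eta)\Big[\Big(1-\frac r2\Big)u^2-\frac{r(3-r)}6u^3+\cO(r^2|u|^4)\Big].
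\end{equation}
For $|u|\le2\lambda$ this becomes
\[
D(u)=(1-u^2/\lambda^2)(1-\beta u)+2cu+\cO(\varepsilon\lambda^2).
\]
At $u=\pm\lambda+c\lambda^2+\tau\varepsilon\lambda^3$ with $|\tau|\lambda\le1$, the right-hand side equals $\mp2\tau\varepsilon\lambda^2+\cO(\varepsilon\lambda^2)$. It changes sign as $\tau$ runs over a fixed bounded interval. Hence
\begin{equation}\label{eq:roots}
a_\pm=\lambda\pm c\lambda^2+\cO(\varepsilon\lambda^3),\qquad \frac1{a_+}-\frac1{a_-}=-2c+\cO(\varepsilon\lambda).
\end{equation}

\noindent{\bf Step 2: the density of $X_0$.}
Let $L=\Lambda/\int\Lambda$. This is a probability density with mean $1/a_+-1/a_-$. Define $x_0\in[0,r]$ by $e^{(a_-+a_+)x_0}=G_\infty$. The function equal to $Ae^{a_-x}$ for $x\le x_0$ and to $AG_\infty e^{-a_+x}$ for $x\ge x_0$ is of the form $A'L(x-x_0)$. We have $A\le1/\int\Lambda=\cO(\lambda)$ and $J-1=\cO(q\lambda)$. So \eqref{eq:f0} and Lemma \ref{lem:max}(iii) give
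\[
|f_0(x)-A'L(x-x_0)|\le Cq\lambda^2e^{-x/32}\one_{x>0}.
\]
Integration against $1$ gives $A'=1+\cO(q\lambda^2)$. Integration against $x$, together with $\EE X_0=\eta$ and \eqref{eq:roots}, gives $x_0=\eta+2c+\cO(\varepsilon\lambda)=\beta+\cO(\varepsilon\lambda)$.

\medskip\noindent{\bf Step 3: conclusion.}
Write $\simeq$ for equality up to $\cO(\varepsilon\lambda^2)$ in $L^1(\RR)$. The variable $Y=x_0+rK$ satisfies $\EE Y=\beta+\kappa+\cO(\varepsilon\lambda)$ and $\EE Y^2=\cO(\varepsilon)$. The derivative $L'$ has $L^1$ norm $\cO(\lambda)$ and total variation $2a_-a_+$, so that
\begin{equation}\label{eq:shift}
\|L(\cdot-y)-L+yL'\|_1\le a_-a_+y^2.
\end{equation}
The density $f$ of $X$ therefore satisfies $f\simeq\EE L(\cdot-Y)\simeq L-(\kappa+\beta)L'$. By \eqref{eq:roots}, $L(x)\simeq\ell_\lambda(x)(1-c\lambda^2x)$ and $L'(x)\simeq-\lambda\sgn(x)\ell_\lambda(x)$. Thus
\begin{equation}\label{eq:edge}
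f(x)\simeq\ell_\lambda(x)\big[1+(\kappa+\beta)\lambda\sgn x-c\lambda^2x\big],
\end{equation}
and the change of variable $x=\sqrt m\,z$ ends the proof. \qed

\subsection{Proof of Theorem \ref{thm:opt}}
For $\eta=\beta$ we have $c=0$ and $\varepsilon\le2(q+\kappa)$. By \eqref{eq:edge} and the analogue of \eqref{eq:shift} for $\ell_\lambda$, we get $f\simeq\ell_\lambda(\cdot-\kappa-\beta)$. This is the last inequality of the theorem. The middle one is clear.

We turn to the first one. If $c_2=0$, the distance equals $1$. Otherwise it is the distance $d$ between $X=rN_t-m\cE$, for some $r\in\RR$, and a translate of some $\ell_{\tilde\lambda}$. By Lemma \ref{lem:cf},
\begin{equation}\label{eq:mod}
\Big|\,\frac{|\chi(i\theta)|}{|D(i\theta)|}-\frac1{1+\theta^2/\tilde\lambda^2}\Big|\le2d,\qquad\theta\in\RR.
\end{equation}
Suppose that no pair $(m_0,C)$ works. Then there is a sequence of environments, times and parameters $(r,\tilde\lambda)$ along which $m\to\infty$ and $d=o((q+\kappa)/m)$. Limits are taken along this sequence. We put $m'=rW=m+\eta$.

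\medskip\noindent{\bf Step 1: $r\sim q$ and $\tilde\lambda\sim\lambda$.}
Let $\sigma=\sqrt m+|\eta|$. Then $|m'|/\sigma\le\sqrt m$, so $|r|/(q\sigma)\le m^{-1/2}$. For fixed $\theta$ and $u=i\theta/\sigma$, it follows that $\chi(u)\to1$ and
\[
D(u)=1-\eta u-\Big(m'-\frac{m'^2}{2W}\Big)u^2+o(1)=1-i\theta\frac\eta\sigma+\frac{\theta^2}{(\lambda\sigma)^2}+o(1).
\]
The second equality uses $\eta/\sigma^2\to0$ and $\eta/(\sigma\sqrt m)\to0$. Pass to a subsequence along which $\eta/\sigma\to x$, $(\lambda\sigma)^{-2}\to y\in[0,1]$ and $(\tilde\lambda\sigma)^{-2}\to\tilde y\in[0,\infty]$. By \eqref{eq:mod},
\[
(1+y\theta^2)^2+x^2\theta^2=(1+\tilde y\theta^2)^2\qquad\text{for all }\theta\neq0.
\]
Hence $\tilde y=y$ and $x=0$. Thus $\eta=o(\sqrt m)$ and $y\ge1/2$. It follows that $m'\sim m$, $r\sim q$ and $\tilde\lambda\sim\lambda$.

\medskip\noindent{\bf Step 2: $q=o(\kappa)$.}
At $\theta=2\pi/r$ we have $\chi(i\theta)=1$ and $D(i\theta)=1+2\pi im/r$. Since $q\lambda^2\le2/m$, \eqref{eq:mod} yields
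\[
2d\ge(1+o(1))\frac{q}{2\pi m}-(1+o(1))\frac{q^2\lambda^2}{4\pi^2}\ge\frac q{2\pi m}\Big(1-\frac1\pi+o(1)\Big).
\]
As $d=o((q+\kappa)/m)$, this forces $q=o(\kappa)$. In particular $q\to0$ and $d=o(\kappa/m)$.

\medskip\noindent{\bf Step 3: the contradiction.}
By \eqref{eq:taylor}, uniformly for $|\theta|\le1$,
\[
D(i\theta)=(1-i\eta\theta+m'\theta^2)(1+\cO(q)),
\]
and $\cO(q)=o(\kappa)$. Also $0\le1-|\chi(i\theta)|^2\le\theta^2\,\EE(rK)^2=\cO(\kappa\theta^2)$. Let $\tau=1/(m'\tilde\lambda^2)$, which tends to $1$. At $\theta=j/\sqrt{m'}$, \eqref{eq:mod} gives
\[
(1+\tau j^2)^2=(1+j^2)^2+j^2\eta^2/m'+o(\kappa),\qquad j=1,2.
\]
Eliminating $\eta$ between these two relations gives $\tau^2=1+o(\kappa)$.

Now take $\theta=1$. Since $q/(q+e^{-ir}-1)\to1/(1-i)$, we have $|\chi(i)|\le1-\kappa/4$ eventually. So \eqref{eq:mod} gives
\[
2d\ge\frac1{1+\tau m'}-\frac{|\chi(i)|}{|D(i)|}\ge\frac{\kappa/4+o(\kappa)}{1+m'},
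\]
which contradicts $d=o(\kappa/m)$. \qed

\subsection{Proof of Corollary \ref{cor:hom}}
In the homogeneous case, $W(s,t)=W(t-s)$ for $s\le t$, and $p\equiv p_\emptyset=\alpha/b=\EE[1-e^{-\alpha V}]$, see \cite{L10,H}. Hence $m(t)=e^{\alpha t}$. We use the following estimate \cite[Proposition 5.1 of the arXiv version]{H}:
\[
h(t):=e^{\alpha t}-\bar q\,W(t)\ \underset{t\to\infty}{\longrightarrow}\ \bar h:=\frac{\bar q}{b\EE V-1},
\]
where $\bar h=0$ if $\EE V=\infty$. By Theorem \ref{thm:main}, $Z_t$ is tight, so our $\cE$ is the limit appearing in \eqref{eq:henry}. Moreover $Z_t^*=Z_t^\eta$ with $\eta=-h(t)$, and $q_t=\bar q+\cO(e^{-\alpha t})$.

For $0<s\le t$ we have
\[
m(t)g(s,t)=\frac{h(t-s)-e^{-\alpha s}h(t)}{1-e^{-\alpha t}h(t)},
\]
and this lies in $[0,1]$ by Lemma \ref{lem:gap}. Letting $s\to\infty$ with $t-s$ fixed shows that $0\le h\le1$, so Theorem \ref{thm:edge} applies. For fixed $s$, we get $m(t)g(s,t)\to\bar h(1-e^{-\alpha s})$. If $\PP(V=\infty)>0$, this also holds for $s=\infty$, since both sides vanish. By dominated convergence,
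\[
\kappa_t=\frac b\alpha\,(m(t)-1)\,\EE g(V,t)\longrightarrow\bar h.
\]

Let $\bar\omega$ and $\bar\beta$ be the limits of $\omega_t$ and $\beta_t$. Then $\|\ell_{\omega_t}-\ell_{\bar\omega}\|_1=\cO(e^{-\alpha t})$ and $\bar\omega(\bar h+\bar\beta)=4\mathcal C$. By Theorem \ref{thm:edge}, the density $f_t^*$ of $Z_t^*$ satisfies
\[
e^{\alpha t/2}\big(f_t^*(z)-\ell_{\bar\omega}(z)\big)\longrightarrow4\mathcal C\,\ell_{\bar\omega}(z)\,\sgn(z)\Big(1-\frac{\bar\omega|z|}2\Big)\qquad\text{in }L^1(\RR).
\]
Half the $L^1$ norm of the limit is $2\mathcal C\int_0^\infty e^{-y}|1-y/2|\,dy=(1+2e^{-2})\mathcal C$. Its integral over $(-\infty,z]$ is $-\mathcal Ce^{-\bar\omega|z|}(1-\bar\omega|z|)$, whose largest modulus is $\mathcal C$. This proves the two equivalents. The last assertion follows from Theorem \ref{thm:opt}, since $q_t+\kappa_t\to\bar q+\bar h>0$. \qed

\subsection{Proof of Theorem \ref{thm:multi}}
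Indices $j,l$ run from $1$ to $k$. Let $m_j=m(t_j)$ and $\epsilon=m_1^{-1/2}$. We apply Lemma \ref{lem:joint} with
\[
z_j=\exp\big(i\theta_j\sqrt{m_j}/W(t_j)\big),\qquad \xi=-i\theta_0+i\sum_j\theta_j\sqrt{m_j}.
\]
Then $\Upsilon=e^{-\xi\cE}\prod_jz_j^{N_{t_j}}$ is the variable whose expectation we want. Put $\gamma_j=W(t_j)(z_j^{-1}-1)/\sqrt{m_j}$. We have $|\gamma_j|\le|\theta_j|$, $\sqrt{m_j}\,|\gamma_j+i\theta_j|\le\theta_j^2/2$ and
\[
\sqrt{m_j}\,(\gamma_j+i\theta_j)=-q_{t_j}\theta_j^2/2+\cO(\epsilon|\theta_j|^3).
\]
Let $g_{jl}=\sqrt{m_jm_l}\,g(t_j,t_l)$ for $j<l$, and $g_{jl}=\sqrt{m_l/m_j}$ for $j\ge l$. By Lemma \ref{lem:gap}, $0\le g_{jl}\le1$. In terms of $\Gamma=w(0)-1$ and $x_j=\sqrt{m_j}(w_j-1)$, the definitions in Lemma \ref{lem:joint} read
\begin{equation}\label{eq:sys}
\Gamma=-i\theta_0+\sum_j\sqrt{m_j}\,(\gamma_j+i\theta_j)+\sum_j\gamma_jx_j,\qquad
x_j=\frac\Gamma{\sqrt{m_j}}-\sum_lg_{jl}\gamma_l\Big(1+\frac{x_l}{\sqrt{m_l}}\Big).
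\end{equation}

Assume that $\epsilon\Theta\le1/4$, and let $x^*=\max_j|x_j|$. Then $|\Gamma|\le|\theta_0|+\Theta^2+\Theta x^*$ and $x^*\le\epsilon|\Gamma|+\Theta+\epsilon\Theta x^*$. Hence $x^*\le5\Theta$ and $|\Gamma|\le|\theta_0|+6\Theta^2$. Inserting these bounds in \eqref{eq:sys}, we find $x_j=i\sum_lg_{jl}\theta_l+\cO(\epsilon(|\theta_0|+\Theta^2))$, and then
\begin{equation}\label{eq:Gamma}
\Gamma=-i\theta_0+\frac12\sum_{j,l}\theta_j\theta_lR(t_j,t_l)+\cO\big(\epsilon\Theta(|\theta_0|+\Theta^2)\big).
\end{equation}
Since $w(\infty)=1$, we have $1/(1+\Gamma)=\EE_{0,\infty}\Upsilon$, so $|1+\Gamma|\ge1$. Taking $\theta_0=0$ and scaling the other $\theta_j$ to zero in \eqref{eq:Gamma}, we conclude that $R$ is positive semidefinite.

The bound of the theorem is now trivial if $\epsilon\Theta>1/4$ or $m_1<2$. Otherwise, Lemma \ref{lem:gap} gives $\PP(N_{t_j}>0)=p_\emptyset(1+\cO(1/m_j))$, so that
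\[
w(0)-Q_\emptyset w=p_\emptyset\xi+\sum_j\sqrt{m_j}\,\gamma_jw_j\PP(N_{t_j}>0)=p_\emptyset\big(\Gamma+\cO(\epsilon\Theta)\big).
\]
Moreover $\Upsilon=1$ on $\{N_{t_1}=0\}$, and $\PP(N_{t_1}>0,\Ex)=\cO(p_\emptyset\epsilon^2)$. Therefore
\[
\EE_\infty\Upsilon=1-\frac{w(0)-Q_\emptyset w}{p_\emptyset\,w(0)}+\cO(\epsilon^2)=\frac1{1+\Gamma}+\cO\big(\epsilon(1+\Theta)\big).
\]
Both $1+\Gamma$ and its approximation from \eqref{eq:Gamma} have modulus at least one, and the result follows. \qed

\subsection{Proof of Theorem \ref{thm:lln}}
If $m(t)\to\infty$, then $W(t)\ge m(t)\to\infty$, and $Z_t$ is tight as $t\to\infty$ by Theorem \ref{thm:main}. Hence $N_t/W(t)\to\cE$ in $\PP_\infty$-probability.

Conversely, suppose that $\bar m=\sup_tm(t)<\infty$ and that constants $c_t$ as in the statement exist. Fix $s$. For $t>s$, let $\Omega_{s,t}$ be the event that exactly one of the subtrees attached to $\mathcal A_s$ is still alive at time $t$. As $t\to\infty$, its indicator tends a.s.\ to that of $\{N_s^\infty=1\}$. This event is contained in $\NonEx$, and by \eqref{eq:backbone} it has probability $p_\emptyset/m(s)$.

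By \eqref{eq:geo}, given $\mathcal F_s$ and $\Omega_{s,t}$, the variable $N_t$ is geometric with mean $W(s,t)$. Since $N_t\to\infty$ in $\PP_\infty$-probability, we must have $W(s,t)\to\infty$. Now $\sup_{x>0}(e^{-x/2}-e^{-2x})<1/2$. So a geometric variable with a large enough mean falls in any interval $[x/2,2x]$ with probability at most $1/2$. Taking $x=c_tN_s/c_s$, we obtain
\[
\liminf_{t\to\infty}\PP_\infty\Big(\frac{N_t/c_t}{N_s/c_s}\notin\Big[\frac12,2\Big]\Big)\ge\frac1{2\bar m}\qquad\text{for every large }s.
\]
This is incompatible with the convergence of $N_t/c_t$ to a positive and finite limit. \qed

\end{document}
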